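\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Center}{\textnormal{\textsc{Center}}}
\newcommand{\HopDiam}{\textnormal{\textsc{HopDiam}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\dist}{dist}

\title{Random-Shift, Telescoped: Short Proofs of Tight Bounds for Tree Embeddings and $\ell_1$-Oblivious Routings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyng, Probst Gutenberg, and Rieder [FOCS'25] showed that in the random-shift decompositions of Miller, Peng, and Xu [SPAA'13], the distance from a vertex to its center, divided by the scale and summed over all scales, is $O(\log n)$ in expectation. We prove this in a few lines. Run every scale on the same shifts. When the scale doubles, the best shifted score seen by a vertex rises by at least half of its normalized distance to the center, so the sum telescopes. No balls are grown and no vertices are counted. The resulting bound is $2\ln n+1$, whatever the aspect ratio.

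The argument holds for every outcome of the shifts and tolerates approximate shortest paths. We use this to give short derivations of both applications of the theorem: fast $O(\log n)$-approximate tree embeddings and fast $O(\log n)$-competitive $\ell_1$-oblivious routings.
\end{abstract}

\section{Introduction}

Many graph algorithms handle distances by clustering the graph once per distance scale. A single scale can lose a factor $\log n$ between the radius of its clusters and the rate at which it cuts edges. Tight results therefore depend on showing that this loss is not paid again at each scale. This article gives an elementary reason why random-shift decompositions pay it only once.

Throughout, $G=(V,E,w)$ is a connected undirected graph with $n\ge2$ vertices, $m$ edges, and weights in $[1,W]$. We set $L=\lceil\log_2(nW)\rceil$, and $\log$ is the natural logarithm.

\paragraph{Probabilistic tree embeddings.}
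A random weighted tree $T$ whose nodes include $V$ is an \emph{$\alpha$-approximate tree embedding} if all $u,v\in V$ satisfy $\dist_T(u,v)\ge\dist_G(u,v)$ always and $\E[\dist_T(u,v)]\le\alpha\dist_G(u,v)$. Bartal \cite{Bar96} achieved polylogarithmic $\alpha$ and showed that $\Omega(\log n)$ is necessary. Fakcharoenphol, Rao, and Talwar \cite{FRT03} closed the gap.

\paragraph{$\ell_1$-oblivious routings.}
The cost of a flow $\boldsymbol f$ is $\sum_e w(e)|\boldsymbol f(e)|$. An \emph{$\alpha$-competitive $\ell_1$-oblivious routing} is a linear map $\bA$ that sends each demand $\bb\perp\one$ to a flow routing $\bb$ at no more than $\alpha$ times the optimal cost. Such maps drive recent parallel and distributed shortest-path algorithms \cite{ZGY22,RGH22}.

\paragraph{Random-shift decompositions.}
Algorithm~\ref{alg:exact} is the clustering of Miller, Peng, and Xu \cite{MPX13}. It amounts to one single-source shortest path (SSSP) computation from a new vertex, joined to each $x$ by an edge of weight $\max_y\delta_y-\delta_x$. Ties have probability zero.

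\begin{algorithm}[ht]
\caption{\textsc{RandomShift}$(G,D)$}\label{alg:exact}
Draw independent exponential variables $(\delta_x)_{x\in V}$ of mean $D$.\\
For each $v\in V$, let $\Center(v)$ be the vertex $x$ maximizing $\delta_x-\dist_G(x,v)$.\\
\Return the partition of $V$ by center, together with $\Center$.
\end{algorithm}

A \emph{hierarchical random-shift decomposition} consists of partitions $\mathcal C_0,\dots,\mathcal C_L$ with center functions $\Center_0,\dots,\Center_L$. For $0<l<L$, level $l$ is the output of Algorithm~\ref{alg:exact} with $D=2^l$. At the two ends, $\Center_0(v)=v$ and $\Center_L(v)=r$ for a fixed vertex $r$. We write $\mathcal C_l(v)$ for the cluster of $v$ at level $l$.

\paragraph{Earlier analyses across scales.}
Haeupler and Wajc \cite{HW16}, and then Czumaj and Davies \cite{CD21}, proved that at a randomly chosen scale a vertex tends to be much closer to its center than the worst case suggests. Kyng, Probst Gutenberg, and Rieder \cite{KPR25} bounded the sum over all scales and derived tight embeddings and routings from it. These analyses study how the number of vertices around $v$ grows with the radius. The one in \cite{KPR25} defines a sequence of radii by a ball growing recursion. It then estimates by integration the chance that a vertex in a given annulus captures $v$, sums over the annuli, and finally unrolls the recursion.

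\subsection{Our Contribution}

We prove the main theorem of \cite{KPR25} (Theorem~1.1 there) without any of these steps. They are replaced by a single observation: the center of $v$ at one scale is still a candidate at the next.

\begin{theorem}\label{thm:main}
Every hierarchical random-shift decomposition of $G$ has the following properties, whether or not its levels are independent.
\begin{enumerate}
\item For all $v\in V$,
\[
\E\left[\sum_{l=0}^{L}\frac{\dist_G(v,\Center_l(v))}{2^l}\right]\le 2\log n+1.
\]
\item For all $u,v\in V$ and $0\le l\le L$,
\[
\P\big[\mathcal C_l(u)\ne\mathcal C_l(v)\;\big|\;\Center_l(v)\big]\le\frac{2\dist_G(u,v)}{2^l}.
\]
In particular, the same bound holds without the conditioning.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:refine}
Let $\mathcal C_{\ge l}$ be the common refinement of $\mathcal C_l,\dots,\mathcal C_L$, and center each of its parts at a member closest to the level-$l$ center of that part. This nested hierarchy satisfies the first bound and the unconditional second bound with right-hand sides doubled.
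\end{remark}

The statement is slightly stronger than the original in two ways. First, it allows arbitrary $W$, whereas the analysis in \cite{KPR25} pays a constant per level and takes $W$ polynomial in $n$. Second, the separation bound is conditional. This is useful for tree embeddings, where being separated and being far from one's center are dependent events. The second property follows from the usual memorylessness argument \cite{MPX13}, applied one center at a time as in \cite{Fil19}. Our contribution is the proof of the first.

We also recover the two algorithmic results of \cite{KPR25}. For these we assume, as that paper does, that $W$ is polynomial in $n$, so $L=O(\log n)$. We write $\HopDiam(G)$ for the unweighted diameter and let $\tilde O$ hide factors polylogarithmic in $n$.

\begin{theorem}[Tree Embeddings]\label{thm:tree}
An $O(\log n)$-approximate tree embedding of $G$ can be sampled
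\begin{enumerate}
\item sequentially in time $O(m\log n)$,
\item on a PRAM with work $\tilde O(m)$ and depth $\tilde O(1)$,
\item in CONGEST with $\tilde O(\sqrt n+\HopDiam(G))$ rounds and $\tilde O(m)$ messages,
\item in the semi-streaming model with $\tilde O(1)$ passes, with high probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[$\ell_1$-Oblivious Routing]\label{thm:routing}
With high probability, an $O(\log n)$-competitive $\ell_1$-oblivious routing of $G$ can be constructed in implicit form, and applied to any demand, in sequential time $\tilde O(m)$ and within the PRAM and CONGEST bounds of Theorem~\ref{thm:tree}.
\end{theorem}

The proof of Theorem~\ref{thm:main} relies on no outside result. The other two theorems use published shortest-path and aggregation routines, which we state where they are needed.

\paragraph{Roadmap.}
After brief preliminaries, Section~\ref{sec:exact} gives the entire proof of Theorem~\ref{thm:main}. The remaining sections concern the applications. Section~\ref{sec:approx} repeats the argument with approximate distances, and Sections~\ref{sec:tree} and~\ref{sec:routing} deduce Theorems~\ref{thm:tree} and~\ref{thm:routing}. Appendix~\ref{sec:related} discusses further related work.

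\section{Preliminaries}

\paragraph{Graphs.}
We abbreviate $\dist_G$ to $\dist$ and write $B(v,R)$ for the closed ball of radius $R$ around $v$. By the choice of $L$, we have $n\le2^L$, and every simple path has length at most $2^L$.

\paragraph{Exponential Distribution.}
A variable $X\sim\textsc{Exp}(1)$ has mean $1$ and tail $\P[X>t]=\min\{1,e^{-t}\}$, and $DX$ is exponential with mean $D$. The tail formula gives
\begin{equation}\label{eq:memoryless}
\P[X>t+\gamma]\ge e^{-\gamma}\,\P[X>t]\qquad\text{for all }t\in\mathbb R,\ \gamma\ge0.
\end{equation}
For $n$ such variables, a union bound gives
\begin{equation}\label{eq:max}
\E\big[\max_x X_x\big]\le\int_0^\infty\min\{1,ne^{-t}\}\,dt=\log n+1.
\end{equation}

\section{Analysis for Exact SSSP}\label{sec:exact}

By linearity of expectation, Theorem~\ref{thm:main} depends only on the distribution of each level separately. We may therefore draw one vector $(X_x)_{x\in V}$ of independent $\textsc{Exp}(1)$ \emph{shifts} and use $\delta_x=2^lX_x$ at level $l$. Define the \emph{score} of $x$ at $v$, and the best score at $v$, by
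\[
S_l(x,v)=X_x-\frac{\dist(x,v)}{2^l},\qquad \Phi_l(v)=\max_{x\in V}S_l(x,v).
\]
For $0<l<L$, the maximum is attained at $\Center_l(v)$.

\paragraph{The first property via telescoping.}
Let $0<l<L$ and $c=\Center_l(v)$. Doubling the scale refunds half of the distance penalty of $c$, so
\begin{equation}\label{eq:step}
\Phi_{l+1}(v)\ \ge\ S_{l+1}(c,v)\ =\ \Phi_l(v)+\frac12\cdot\frac{\dist(c,v)}{2^l}.
\end{equation}
Every $\Phi_l(v)$ lies between $S_l(v,v)=X_v$ and $\max_xX_x$. Summing \eqref{eq:step} thus gives
\[
\sum_{0<l<L}\frac{\dist(v,\Center_l(v))}{2^l}\ \le\ 2\big(\Phi_L(v)-\Phi_1(v)\big)\ \le\ 2\big(\max_xX_x-X_v\big).
\]
By \eqref{eq:max}, the right-hand side has expectation at most $2\log n$. Level $0$ adds nothing and level $L$ adds at most $1$. \qed

\paragraph{The second property via memorylessness.}
Level $L$ separates no pair, and at level $0$ the claimed bound exceeds $1$ unless $u=v$. So let $0<l<L$. Say that $x$ \emph{leads by $\gamma$ at $v$} if $S_l(x,v)>S_l(y,v)+\gamma$ for all $y\ne x$. Once all shifts other than $X_x$ are fixed, this event reads $X_x>t+\gamma$, where $t$ does not depend on $\gamma$. The case $\gamma=0$ is the event $\Center_l(v)=x$. Averaging \eqref{eq:memoryless} over the other shifts yields
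\begin{equation}\label{eq:lead}
\P[x\text{ leads by }\gamma\text{ at }v\mid\Center_l(v)=x]\ \ge\ e^{-\gamma}\ \ge\ 1-\gamma.
\end{equation}
Take $\gamma=2\dist(u,v)/2^l$. Moving from $v$ to $u$ changes each score by at most $\gamma/2$, so a vertex that leads by $\gamma$ at $v$ is also the center of $u$. This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{Nested partitions (Proof of Remark~\ref{rmk:refine}).}
The new center of $v$ is no farther from $\Center_l(v)$ than $v$ is. It is therefore within $2\dist(v,\Center_l(v))$ of $v$. By a union bound, $\mathcal C_{\ge l}$ separates $u$ and $v$ with probability at most $\sum_{i\ge l}2\dist(u,v)/2^i\le4\dist(u,v)/2^l$. \qed

\section{Analysis for Approximate SSSP}\label{sec:approx}

Approximate distances cost only an additive constant in \eqref{eq:step}. They can, however, cut short edges too often. As in \cite{BEL20,KPR25}, we repair this by discarding vertices near the boundary of their cluster.

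\paragraph{Subroutines.}
A \emph{super-source graph} $H$ is a subgraph of $G$ together with a new vertex $s$ and edges at $s$ of weight between $1$ and $\mathrm{poly}(n)$. We use the following operations, where $H$ is connected and $1\le1/\epsilon\le\tilde O(1)$.
\begin{itemize}
\item[(S1)] Find a spanning tree of $H$ that preserves distances from $s$ up to a factor $1+\epsilon$.
\item[(S2)] Find a \emph{potential} on $H$: a function $h$ with $h(s)=0$, $h(v)\ge\dist_H(s,v)/2$ for all $v$, and $|h(a)-h(b)|\le w_H(a,b)$ for every edge $(a,b)$.
\item[(S3)] Compute sums and minima over the connected components of a subgraph of $G$, and sums over subtrees and root paths in a rooted forest of $G$.
\end{itemize}
Each takes $\tilde O(m)$ work and $\tilde O(1)$ depth on a PRAM, and $\tilde O(\sqrt n+\HopDiam(G))$ rounds and $\tilde O(m)$ messages in CONGEST. See \cite{RGH22} for (S1), \cite{RHM23} for the reduction of (S2) to (S1), and \cite{HHW18,GZ22,RGH22} for (S3). Sequentially, each takes time $O(m)$. For (S1), round the weights up to multiples of $\epsilon$ and run Thorup's linear-time algorithm for integer weights \cite{Tho99}. Halving the resulting distances gives (S2).

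\begin{algorithm}[ht]
\caption{\textsc{ApproxRandomShift}$(G,l)$, where $D=2^l$ and $\epsilon=1/(200L)$}\label{alg:approx}
Draw independent $Y_x\sim\textsc{Exp}(1)$ and set $X_x=\min\{Y_x,4L\}$ for $x\in V$.\\
Add a source $s$ to $G$, join it to each $x$ with weight $D(5L-X_x)$, and run (S1).\\
Delete $s$ from the tree to get a forest $F_l$, rooted at the children of $s$. Let $\Center_l(v)$ be the root above $v$, and $\rho_l(v)$ the length of the forest path to it.\\
Form $H$ from $G$ by deleting the edges whose endpoints have different centers. Join a source $s$ to each $v$, with weight the minimum of $D$ and the weights of the deleted edges at $v$.\\
Compute a potential $h$ on $H$ by (S2), and set $p_l=h/D$.
\end{algorithm}

We run Algorithm~\ref{alg:approx} for $0<l<L$. The value $p_l(v)\in[0,1]$ measures how deep $v$ lies in its cluster. We let $F_0$ be the edgeless forest and $F_L$ any spanning tree rooted at $r$, define centers and path lengths from them in the same way, and set $p_0=p_L=1$.

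\begin{lemma}\label{lem:approx}
For every vertex $v$ and level $l$, the following hold.
\begin{enumerate}
\item If all levels share one shift vector, then always $\sum_{i=0}^L\rho_i(v)/2^i\le10L$. With independent levels, this bound holds in expectation.
\item For every edge $e=(u,v)$, we have $|p_l(u)-p_l(v)|\le w(e)/2^l$. If $u$ and $v$ have different centers, then $p_l(u),p_l(v)\le w(e)/2^l$.
\item $\P[p_l(v)>1/40]\ge3/4$.
\end{enumerate}
\end{lemma}

The last two claims are immediate for $l\in\{0,L\}$, so we take $0<l<L$ below. Scores are defined from $X$ as in Section~\ref{sec:exact}, and now $0\le\Phi_l(v)\le4L$.

\paragraph{Proof of the first property.}
In the call to (S1), the distance from $s$ to $v$ is $D(5L-\Phi_l(v))\le5LD$. The tree path is therefore at most $D/40$ longer than a shortest path. For $c=\Center_l(v)$, this says
\begin{equation}\label{eq:near}
S_l(c,v)\ \ge\ X_c-\rho_l(v)/2^l\ \ge\ \Phi_l(v)-1/40.
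\end{equation}
Hence $\Phi_{l+1}(v)\ge X_c-\rho_l(v)/2^{l+1}\ge\Phi_l(v)-1/40+\rho_l(v)/2^{l+1}$. Telescoping and adding level $L$ bounds the sum by $8L+L/20+1\le10L$. Making the levels independent does not change its expectation.

\paragraph{Proof of the second property.}
If $e$ survives in $H$, then $|h(u)-h(v)|\le w(e)$. Otherwise both endpoints have an edge to $s$ of weight at most $w(e)$, so $h(u),h(v)\in[0,w(e)]$.

\paragraph{Proof of the third property.}
Truncation changes some shift with probability at most $ne^{-4L}\le1/8$. So by \eqref{eq:lead}, with probability at least $3/4$ some $x$ leads by $1/8$ at $v$. It then leads by $1/8-2/20=1/40$ throughout $B(v,D/20)$, and by \eqref{eq:near} this whole ball has center $x$. A simple path from $v$ to $s$ in $H$ either ends in an edge of weight $D$ or is as long as some path in $G$ from $v$ to another cluster. Thus $\dist_H(s,v)>D/20$, which gives $p_l(v)>1/40$. \qed

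\section{Tight Tree Embeddings}\label{sec:tree}

\paragraph{Labels.}
Run the levels independently and draw independent thresholds $\tau_l$ uniformly from $[0,1/40]$. Give $v$ the label $\lambda_l(v)=\Center_l(v)$ if $p_l(v)>\tau_l$, and $\lambda_l(v)=\bot$ otherwise. Levels $0$ and $L$ never use $\bot$. Level $l$ \emph{cuts} an edge if its endpoints have different labels. By Lemma~\ref{lem:approx}, every edge $e$ and endpoint $z$ satisfy
\begin{equation}\label{eq:interface}
\P[l\text{ cuts }e\mid\rho_l(z)]\le\frac{\kappa w(e)}{2^l},\qquad
\P[\lambda_l(z)=\bot]\le\frac14,\qquad
\sum_{l=0}^L\frac{\E[\rho_l(z)]}{2^l}=O(\log n),
\end{equation}
with $\kappa=40$. For the first bound, fix the output of Algorithm~\ref{alg:approx}. Then $e$ is cut only if $\tau_l$ falls in an interval of length $w(e)/2^l$.

The exact decomposition also satisfies \eqref{eq:interface}. This is Theorem~\ref{thm:main}, with $\lambda_l=\Center_l$, $\rho_l(z)=\dist(z,\Center_l(z))$, and $\kappa=2$. The analysis below covers both cases.

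\paragraph{Tree construction.}
Let $\mathcal R_l$ be the set of connected components left after deleting from $G$ all edges cut at levels $l,\dots,L$. These partitions are nested, and $\lambda_l,\dots,\lambda_L$ are constant on each $K\in\mathcal R_l$. The tree $T$ has a node $(l,K)$ for each $K\in\mathcal R_l$ with $\lambda_l(K)\ne\bot$. Its root is $(L,V)$, and we identify $v$ with $(0,\{v\})$. For $l<L$, the parent of $(l,K)$ is $(l',K')$, where $l'$ is the first level above $l$ with $\lambda_{l'}(K)\ne\bot$ and $K\subseteq K'\in\mathcal R_{l'}$. The edge to the parent has weight
\[
\min_{z\in K}\ \big(\rho_l(z)+\rho_{l'}(z)\big).
\]

\paragraph{Correctness.}
Each tree edge is at least as long as the distance in $G$ between the labels of its ends. The triangle inequality then gives $\dist_T(u,v)\ge\dist(u,v)$.

For the upper bound it suffices to treat an edge $e=(u,v)$, since we can sum along a shortest path. Level $0$ cuts $e$ and level $L$ does not. Above the highest level that cuts $e$, the labels of $u$ and $v$ agree. Let $t^*$ be the first of these higher levels where the label is not $\bot$. Then $u$ and $v$ have a common ancestor at level $t^*$, so
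\[
\dist_T(u,v)\le2\sum_{z\in\{u,v\}}\ \sum_{t\le t^*}\rho_t(z).
\]
Fix $t$ and $z$. If $t\le t^*$, then either some level $i\ge t$ cuts $e$, or some level $i<t$ cuts $e$ and $z$ has label $\bot$ at all levels strictly between $i$ and $t$. By \eqref{eq:interface} and the independence of the levels,
\[
\P[t\le t^*\mid\rho_t(z)]\le\sum_{i\ge t}\frac{\kappa w(e)}{2^i}+\sum_{i<t}\frac{\kappa w(e)}{2^i}\cdot4^{-(t-1-i)}\le\frac{6\kappa w(e)}{2^t}.
\]
Therefore $\E[\dist_T(u,v)]\le12\kappa w(e)\sum_z\sum_t\E[\rho_t(z)]/2^t=O(\log n)\cdot w(e)$.

\paragraph{Implementation.}
Each level makes $O(1)$ calls to (S1)--(S3), after which every vertex knows its weighted root path in $T$. This gives the first three items of Theorem~\ref{thm:tree}.

In the semi-streaming model, (S1) takes $\tilde O(1)$ passes and $\tilde O(n)$ space with high probability \cite{BFKL21}. Components take one pass, and forests fit in memory. We replace (S2) and the threshold by blurry ball growing \cite[Theorem~3.1]{BEL20}. Given $R$, this routine makes $\tilde O(1)$ calls to (S1) and returns a random set $U$ with $s\in U\subseteq B_H(s,R)$. Each edge $f$ of $H$ has exactly one endpoint in $U$ with probability $O(w_H(f)/R)$.

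Take $R=D/20$ and give the label $\bot$ to the vertices in $U$. An edge $e$ that survives in $H$ is cut only if it leaves $U$. A deleted edge $e$ is cut only if, for one of its endpoints $z$, the edge $(s,z)$ leaves $U$, and that edge has weight at most $w(e)$. We also showed that $\dist_H(s,z)>D/20$ with probability at least $3/4$. So \eqref{eq:interface} holds with $\kappa=O(1)$, and the last item follows. \qed

\section{Tight $\ell_1$-Oblivious Routings}\label{sec:routing}

We use the routing of Rozho\v{n} et al.\ \cite{RGH22}, essentially in the form given in \cite{KPR25}. The main change is that the levels of a hierarchy share their shifts. Distances to centers then obey a deterministic bound and need no concentration argument.

\paragraph{Construction.}
Build $k=40L$ independent hierarchies with Algorithm~\ref{alg:approx}, each using one shift vector for all its levels. A second subscript $j\in\{1,\dots,k\}$ names the hierarchy. Let $\sigma_l(v)=\sum_jp_{l,j}(v)$. By Lemma~\ref{lem:approx} and Hoeffding's inequality, at least half of these terms exceed $1/40$, except with probability $e^{-k/8}$. So with probability at least $1-nLe^{-5L}\ge1-n^{-5}$, we have
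\[
\sigma_l(v)\ge k/80\qquad\text{for all $l$ and $v$}.
\]
We assume this from now on, and the rest of the argument is deterministic. Put $q_{l,j}(v)=p_{l,j}(v)/\sigma_l(v)$.

Consider a triple $a=(l,j,j')$ with $0\le l<L$. Call an edge \emph{intact} for $a$ if its endpoints agree in both $\Center_{l,j}$ and $\Center_{l+1,j'}$. In each connected component $K$ of the intact edges, choose a vertex $z_K$ minimizing $\rho_{l,j}+\rho_{l+1,j'}$. For $v\in K$, let $\pi_a(v)$ be the unit flow that follows $F_{l,j}$ from $\Center_{l,j}(v)$ to $z_K$, and then $F_{l+1,j'}$ to $\Center_{l+1,j'}(v)$. It costs at most $\rho_{l,j}(v)+\rho_{l+1,j'}(v)$. Define
\[
\bA\one_v=\sum_a f_a(v)\,\pi_a(v),\qquad\text{where }f_a(v)=q_{l,j}(v)\,q_{l+1,j'}(v).
\]

\paragraph{Correctness.}
The terms with first index $l$ move the distribution $\sum_jq_{l,j}(v)\one_{\Center_{l,j}(v)}$ to its counterpart at level $l+1$. This distribution is $\one_v$ at level $0$ and $\one_r$ at level $L$. So $\bA\one_v$ is a unit flow from $v$ to $r$, and by linearity $\bA\bb$ routes every $\bb\perp\one$.

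\paragraph{Competitive ratio.}
Fix an edge $e=(u,v)$ and a triple $a=(l,j,j')$, and let $\theta=w(e)/2^l$. Lemma~\ref{lem:approx} gives $|\sigma_l(u)-\sigma_l(v)|\le k\theta$, and hence
\[
|q_{l,j}(u)-q_{l,j}(v)|\le\frac{\theta}{\sigma_l(u)}+\frac{k\theta}{\sigma_l(u)\sigma_l(v)}=O(\theta/k).
\]
The same bound holds at level $l+1$, and all values of $q$ are at most $80/k$.

If $e$ is intact, then $\pi_a(u)=\pi_a(v)$ and $|f_a(u)-f_a(v)|=O(\theta/k^2)$. If not, then in one of the two clusterings both endpoints have $p\le\theta$, so $f_a(u)$ and $f_a(v)$ are themselves $O(\theta/k^2)$. In both cases the flow $f_a(u)\pi_a(u)-f_a(v)\pi_a(v)$ costs at most
\[
O\!\left(\frac{w(e)}{k^2}\right)\sum_{z\in\{u,v\}}\frac{\rho_{l,j}(z)+\rho_{l+1,j'}(z)}{2^l}.
\]
Sum over $l$ using the first property of Lemma~\ref{lem:approx}, and then over the $k^2$ pairs $(j,j')$. This shows that $\bA(\one_u-\one_v)$ costs $O(L)\cdot w(e)$. Finally, let $\boldsymbol g$ be an optimal flow for $\bb$. Then $\bb=\sum_{e=(u,v)}\boldsymbol g(e)(\one_u-\one_v)$, so $\bA\bb$ costs at most $O(\log n)\sum_ew(e)|\boldsymbol g(e)|$.

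\paragraph{Implementation.}
There are $Lk^2=\tilde O(1)$ triples. To apply $\bA$, for each triple we collect $\sum_{v\in K}f_a(v)\bb(v)$ at $z_K$ and obtain the flows on the two forests by subtree sums. To apply $\bA^\top$, we take root-path sums in the two forests, broadcast their values at $z_K$ within $K$, and scale by $f_a$. Construction and application thus take $\tilde O(1)$ calls to (S1)--(S3), which proves Theorem~\ref{thm:routing}. \qed

\appendix
\section{Related Work}\label{sec:related}

\paragraph{Telescoping across scales.}
The construction of \cite{FRT03} already shares its randomness between scales, and its usual analysis telescopes logarithms of ball sizes. The best score $\Phi_l(v)$ plays a similar role here. Inequality~\eqref{eq:step} is the standard supporting-line inequality for the convex function $\beta\mapsto\max_x(X_x-\beta\dist(x,v))$, whose slope is minus the distance to the center. We are not aware of an earlier use of it for random-shift decompositions. Czumaj and Davies \cite{CD21} instead bound the expected distance by a multiple of the average distance under weights $e^{-\beta\dist(x,v)}$, which they control through the growth of balls.

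\paragraph{Clustering with approximate distances.}
Repairing approximate random-shift clusters near their boundaries is due to Becker, Emek, and Lenzen \cite{BEL20}, and our proof of the third property of Lemma~\ref{lem:approx} follows their padding argument. Cutting a smooth distance estimate at a random threshold comes from \cite{RHM23}. Passing an unclustered vertex on to a higher level is taken from \cite{KPR25}.

\paragraph{Low-stretch spanning trees.}
Our trees, like those of \cite{FRT03,KPR25}, need not be subgraphs of $G$. For spanning trees, a recent preprint of Hajiaghayi \cite{Haj26} obtains expected stretch $O(\log n)$ in polynomial time by petal decompositions and an entropy argument. Dorkofikis et al.\ \cite{DHP26} obtain polylogarithmic stretch from randomly perturbed shortest-path computations.

\end{document}
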